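# The Critical Penetration Rate of Autonomous Vehicles for Smoothing Traffic Flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** One autonomous vehicle can stabilize a linearized ring road with any number of human drivers. Stability, however, does not say how many autonomous vehicles are needed when the drivers are persistently disturbed. We answer this question over all causal control strategies. For the linearized system, with or without reaction delay, we prove that the optimal mean-square cost of a run of $m$ string-unstable drivers is $e^{2\kappa m+o(m)}$, where $\kappa>0$ is given by an explicit Poisson integral. If autonomous vehicles are placed at random with probability $p$, the cost per vehicle can be kept bounded on long roads if and only if $p>1-e^{-2\kappa}$. With a bounded rear sensing range, the threshold rises to $1-\gamma^{-2}$, where $\gamma$ is the peak gain of one driver. For the nonlinear optimal velocity model, the second threshold remains exact and the first is bracketed. For a standard set of parameters, the two thresholds are about 4.1% and 4.7%.

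**Index Terms:** Autonomous vehicle, mixed traffic flow, penetration rate, fundamental limitation, string stability.

## I. Introduction

Stop-and-go waves waste fuel and time, and they form even where there is no bottleneck [1]. Small fluctuations in driving are amplified as they pass from one vehicle to the next. Autonomous vehicles (AVs) can act on this process from inside the flow, and field experiments show that one AV can dampen the waves of about twenty human-driven vehicles (HDVs) [2]. Since AVs will be a minority for a long time, a central question is how small that minority can be.

One line of theory suggests that there is no lower limit. Following Cui *et al.* [3], Zheng, Wang and Li [4] proved that a linearized ring road with one AV is stabilizable for any number of HDVs, and they posed traffic smoothing as an $\mathcal H_2$ optimal control problem. Related results cover heterogeneous drivers [5], open roads [6], and local stability of nonlinear models [7]. Simulations indicate that control becomes harder as the number of HDVs grows [4], and that the optimal cost depends on the positions of the AVs [8].

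A second line of work restricts the AVs to a given family of car-following laws and finds the penetration rate needed for stability [9]–[12]. For example, Hayat, Piccoli and Xiang [11] obtained the exact critical rate for two fixed populations, and Bahavarnia and Taha [12] optimized over feedback gains in a box. These rates depend on the chosen family. They cannot be limits for all controllers, because one AV suffices for stability. To our knowledge, no threshold valid for all controllers has been established.

In this paper, we obtain such a threshold for the model and cost of [4]. The AVs may cooperate, observe all vehicles, and use arbitrary nonlinear feedback with memory. Our contributions are as follows.

1. We determine the exact exponential growth rate $2\kappa$ of the optimal cost, uniformly over all formations (Theorem 1). In particular, the best controller for a single AV has a cost exponential in the number of vehicles.
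2. For randomly placed AVs, we prove a phase transition at $p_c=1-e^{-2\kappa}$ (Theorem 2). Above $p_c$, the cost per vehicle is bounded. At and below $p_c$ it diverges under every controller, and we find the exponent of divergence.
3. We show that every finite rear sensing range gives the same, strictly larger threshold $p_0=1-\gamma^{-2}$, which plain cruising attains (Theorem 3).
4. We prove that the transition persists in the nonlinear optimal velocity model (Theorem 4). There $p_0$ is still exact. The full-information threshold is bracketed, but not determined exactly.

Our lower bound uses the Poisson-integral method of Freudenberg and Looze [13]. Related integrals constrain platoons with prescribed linear control structures [14], [15], and exponential control costs are known for particular chains [16]. The new step is to modulate the disturbances along the string, which produces an interpolation constraint that no controller can change. The upper bound combines classical Wiener–Hopf projection [17] with a contour deformation.

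Section II presents the model. Section III determines the optimal cost, and Section IV derives the critical rates. Section V treats nonlinear drivers, Section VI gives an example, and Section VII concludes.

## II. Modeling Mixed Traffic with Persistent Disturbances

We consider $n$ vehicles on a single-lane ring, where vehicle $i$ follows vehicle $i-1$. Fix an equilibrium with velocity $v^*$ and HDV spacing $s^*$. Let $y_i$ be the position error of vehicle $i$ relative to the equilibrium motion. The velocity and spacing errors are $v_i=\dot y_i$ and $s_i=y_{i-1}-y_i$. All errors vanish for $t\le0$.

All results and proofs also apply to an open road on which the first vehicle is an AV whose predecessor moves at speed $v^*$.

### A. Human-driven Vehicles

Let $W_1,\dots,W_n$ be independent Brownian motions, and let $\sigma>0$ be the noise level. The linearized HDV model is

$$dv_i(t)=[\alpha_1s_i-\alpha_2v_i+\alpha_3v_{i-1}](t-\tau)\,dt+\sigma\,dW_i(t),\tag{1}$$

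where $\alpha_1>0$, $\alpha_2>\alpha_3>0$, and $\tau\ge0$ is a reaction delay. With Laplace variable $\lambda$, define

$$G=\frac1{\lambda^2+(\alpha_2\lambda+\alpha_1)e^{-\tau\lambda}},\qquad H=(\alpha_3\lambda+\alpha_1)e^{-\tau\lambda}G,\qquad K=\lambda G.$$

Transfer functions act by causal convolution. If $F$ has impulse response $f$, we write $Fw_j$ for $\int_0^tf(t-t')\,dW_j(t')$. Then (1) reads

$$y_i=Hy_{i-1}+\sigma Gw_i,\qquad v_i=Hv_{i-1}+\sigma Kw_i.\tag{2}$$

We assume throughout that $G$ has no poles in $\operatorname{Re}\lambda\ge0$, so the impulse responses of $G,H,K$ decay exponentially. We also assume that the drivers are string unstable:

$$\gamma:=\max_{\omega\in\mathbb R}|H(\imath\omega)|>1,\qquad \imath=\sqrt{-1}.$$

For $\tau=0$, the first assumption is automatic, and the second is equivalent to $\Delta:=2\alpha_1+\alpha_3^2-\alpha_2^2>0$.

### B. Strategies and Performance

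An AV obeys $dv_i=u_i\,dt+\sigma\,dW_i$. A *strategy* is any family of progressively measurable inputs with $\mathbb E\int_0^Tu_i^2dt<\infty$ for all $T$, on a filtration for which $(W_1,\dots,W_n)$ is a Brownian motion. Under full state observation the past disturbances can be recovered from the dynamics, so a strategy may use them directly.

For a process $x$, let

$$|x|_{k,T}=\Big(\frac1T\int_0^T\mathbb E|x(t)|^kdt\Big)^{1/k}.$$

Given positive weights $\mu_s,\mu_v,\mu_u$, the cost is

$$J=\limsup_{T\to\infty}\Big[\sum_{i=1}^n\big(\mu_s|s_i|_{2,T}^2+\mu_v|v_i|_{2,T}^2\big)+\sum_{i\text{ an AV}}\mu_u|u_i|_{2,T}^2\Big].$$

Let $J^*$ be its infimum over all strategies. For $\tau=0$ and stabilizing static linear feedback, $J/\sigma^2$ is the squared $\mathcal H_2$ norm minimized in [4].

A *run* of length $m\ge0$ consists of an AV and the $m$ HDVs between it and the next AV behind it. Within a run, we index the AV by $0$ and the HDVs by $1,\dots,m$. A *formation* with $N\ge1$ AVs is described by its run lengths $m_1,\dots,m_N$.

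Positive constants $c,C$ may depend on the driver model, the weights, and the parameters $\varepsilon,r,p$ introduced below. They never depend on $n,m,\sigma,T$ or the formation.

### C. The Amplification Exponent

Let $\mathcal H_2$ be the space of Laplace transforms of functions in $L^2(0,\infty)$, with $\|F\|^2=\frac1{2\pi}\int|F(\imath\omega)|^2d\omega$. The Cauchy–Schwarz inequality gives

$$2\operatorname{Re}\lambda\,|F(\lambda)|^2\le\|F\|^2,\qquad\operatorname{Re}\lambda>0.\tag{3}$$

Define

$$O(\lambda)=\exp\Big(\frac1\pi\int_{\mathbb R}\frac{\log^+|H(\imath\omega)|}{\lambda-\imath\omega}\,d\omega\Big),\qquad A(\lambda)=\log|O(\lambda)|.$$

Thus $A$ is the Poisson integral of $\log^+|H|=\max(\log|H|,0)$. This density is Lipschitz and compactly supported. By the Plemelj formulas, $O$ extends continuously to $\operatorname{Re}\lambda\ge0$, and

$$1\le|O|\le\gamma,\qquad|O(\imath\omega)|=\max(1,|H(\imath\omega)|).\tag{4}$$

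The *amplification exponent* is

$$\boxed{\ \kappa=\max\{A(\lambda):\ \operatorname{Re}\lambda\ge0,\ |H(\lambda)|=1\}.\ }\tag{5}$$

The set in (5) consists of the non-decaying modes of an infinite string of HDVs. It is compact because $H\to0$ at infinity, and it meets the open half-plane because $\gamma>1$. We have $A=0$ at its imaginary points, while $0<A<\log\gamma$ throughout the open half-plane. Hence

$$0<\kappa<\log\gamma,\tag{6}$$

and the maximum is attained at some $\lambda_*$ with $\operatorname{Re}\lambda_*>0$.

## III. The Optimal Cost of a Formation

We first bound the cost of every strategy from below, and then construct a strategy with the same exponent.

### A. A Lower Bound for All Strategies

The first lemma extracts a linear time-invariant response from an arbitrary strategy. It allows a remainder $e_i$, which is zero until Section V. The proof is in Appendix A.

**Lemma 1 (Linear response).** *Suppose $J<\infty$, and every HDV satisfies $v_i=Hv_{i-1}+K(\sigma w_i+e_i)$ with $e_i$ adapted and $|e_i|\le C\min(|s_i|,s_i^2)$. Then there are numbers $S_a\ge0$, one per run, with $J\ge c\sum_aS_a$ and the following property. For a run with length $m$ and number $S$, there are $X_{ij},E_{ij}\in\mathcal H_2$ such that*

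$$X_{ij}=HX_{i-1,j}+K(\sigma\delta_{ij}+E_{ij}),\qquad1\le i,j\le m,\tag{7}$$

$$\sum_{i=0}^m\sum_{j=1}^m\|X_{ij}\|^2\le S,\qquad\sum_{j=1}^m\|E_{ij}\|^2\le CS^{3/2}.$$

*Moreover, $E_{ij}=0$ if $e_i=0$, and $X_{0j}=0$ if $v_0$ is independent of $W_j$.*

The functions $X_{0j}$ describe the AV's reaction to the disturbances. We now let them be arbitrary.

**Lemma 2 (Unavoidable amplification).** *If $m\ge1$ and $X_{ij}\in\mathcal H_2$ satisfy (7) with $E_{ij}=0$, then*

$$\sum_{i,j}\|X_{ij}\|^2\ge c\,\sigma^2e^{2\kappa m}/m.$$

*Proof.* *Step 1: an interpolation constraint.* For $|z|=1$, set

$$U_i=\sum_{j=1}^mz^jX_{ij},\qquad f_i=U_i-zU_{i-1}.$$

By (7), $U_i=HU_{i-1}+\sigma z^iK$. The disturbance terms therefore cancel in $f_i$ for $i\ge2$, and we obtain

$$f_m=H^{m-1}f_1,\qquad f_1=(H-z)U_0+\sigma zK.$$

If $\operatorname{Re}\lambda>0$ and $H(\lambda)=z$, then $f_1(\lambda)=\sigma zK(\lambda)$, whatever $U_0$ is.

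By (4), $O^{m-1}f_1\in\mathcal H_2$, and $|O^{m-1}f_1|^2\le|f_1|^2+|f_m|^2$ on the imaginary axis. Applying (3) at such a point $\lambda$ yields

$$2\sigma^2\operatorname{Re}\lambda\,|K(\lambda)|^2e^{2(m-1)A(\lambda)}\le\|f_1\|^2+\|f_m\|^2\le4\sum_{i=0}^m\|U_i\|^2.\tag{8}$$

*Step 2: choice of $\lambda$.* Let $z_*=H(\lambda_*)$. We claim that every $z$ near $z_*$ has a preimage $\lambda(z)$ under $H$, near $\lambda_*$, with

$$A(\lambda(z))\ge\kappa-C|z-z_*|.\tag{9}$$

The zeros of $H-z_*$ in the right half-plane are those of

$$\lambda^2e^{\tau\lambda}+(\alpha_2-\alpha_3/z_*)\lambda+\alpha_1(1-1/z_*).$$

The second derivative of this function is $(2+4\tau\lambda+\tau^2\lambda^2)e^{\tau\lambda}$, which has no zero there. So $\lambda_*$ is a zero of order one or two.

For order one, (9) follows from the inverse function theorem. For order two, the set $\{|H|=1\}$ near $\lambda_*$ consists of two transversal curves. Since $A$ is maximal at $\lambda_*$ along both, $\nabla A(\lambda_*)=0$. Then (9) follows from $|\lambda(z)-\lambda_*|^2\le C|z-z_*|$.

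*Step 3: averaging.* Since $K(\lambda_*)\ne0$, (8) and (9) give $\sum_i\|U_i\|^2\ge c\sigma^2e^{2\kappa m}$ for all $z$ in an arc of length $c/m$. By Parseval's identity, the mean of $\sum_i\|U_i\|^2$ over the unit circle equals $\sum_{i,j}\|X_{ij}\|^2$. ∎

### B. A Matching Strategy

Define the energy of a run by

$$\mathcal E=\limsup_{T\to\infty}\Big[|u_0|_{2,T}^2+\sum_{i=0}^m\big(|y_i|_{2,T}^2+|v_i|_{2,T}^2\big)\Big].$$

Every spacing error is a difference of two position errors, so

$$J\le C\sum_{a=1}^N\mathcal E_a.\tag{10}$$

We use inputs of the form

$$u_0(t)=-[\alpha_1y_0+\alpha_2v_0](t-\tau)+\sigma\sum_{j=0}^m\big[(Q_j/G)w_j\big](t),\tag{11}$$

where $(\lambda+1)^2Q_j\in\mathcal H_2$. Such an input involves only the AV's own run. We call the choice $Q_j=0$ *cruising*, since the AV then simply tracks its equilibrium motion. By (2), $y_i=\sigma\sum_jY_{ij}w_j$ with

$$Y_{ij}=H^iQ_j+\mathbf 1_{i\ge j}H^{i-j}G.\tag{12}$$

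**Lemma 3 (Achievable amplification).** *For every $\varepsilon>0$ and $m\ge0$, there is an input (11) under which $u_0$ and all $y_i,v_i$ in the run are centered Gaussian, with standard deviation at most $C\sigma e^{(\kappa+\varepsilon)m}$ at all times.*

*Proof.* The idea is to cancel each disturbance on the frequencies that drivers amplify, and then estimate the error caused by making this cancellation causal.

*Step 1: the contour.* By compactness, for all $\rho>1$ sufficiently close to $1$ we have $\rho<\min(\gamma,e^{\varepsilon})$ and

$$A\le\kappa+\varepsilon\quad\text{on}\quad\Gamma=\{\operatorname{Re}\lambda\ge0,\ |H(\lambda)|=\rho\}.$$

Fix such a $\rho$ that is a regular value both of $|H|$ and of $\omega\mapsto|H(\imath\omega)|$. Then $\Gamma$ is a finite union of smooth compact curves that meet the imaginary axis transversally. In particular,

$$\int_\Gamma(\operatorname{Re}\lambda)^{-1/2}|d\lambda|<\infty.$$

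Let $B$ be the subset of the imaginary axis where $|H|>\rho$. The bounded open set $\Omega=\{\operatorname{Re}\lambda>0,\ |H|>\rho\}$ has boundary $B\cup\Gamma$.

*Step 2: the causal projection.* For $0\le j\le m$, the function

$$\Phi_j=(\lambda+1)^2O^mH^{-j}G$$

is analytic in $\Omega$ and continuous on its closure. Let $\phi_j$ be the inverse Fourier transform of $\mathbf 1_B\Phi_j$. It is real by conjugate symmetry. With a suitable orientation of $\Gamma$, Cauchy's theorem gives

$$\phi_j(t)=\frac1{2\pi\imath}\int_B\Phi_je^{\lambda t}d\lambda=\frac1{2\pi\imath}\int_\Gamma\Phi_je^{\lambda t}d\lambda.$$

Write $\mathbf 1_B\Phi_j=\Phi_j^++\Phi_j^-$, where the two terms are the transforms of $\phi_j\mathbf 1_{t>0}$ and $\phi_j\mathbf 1_{t<0}$. On $\Gamma$ we have $|\Phi_j|\le Ce^{(\kappa+\varepsilon)m}$. The norm of $e^{\lambda t}$ in $L^2(-\infty,0)$ is $(2\operatorname{Re}\lambda)^{-1/2}$, so Minkowski's inequality yields

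$$\|\Phi_j^-\|\le Ce^{(\kappa+\varepsilon)m}.\tag{13}$$

*Step 3: the controller.* Set $Q_j=-(\lambda+1)^{-2}O^{-m}\Phi_j^+$. By (4), $(\lambda+1)^2Q_j\in\mathcal H_2$. On the imaginary axis,

$$Q_j=-\mathbf 1_BH^{-j}G+(\lambda+1)^{-2}O^{-m}\Phi_j^-,$$

$$Y_{ij}=(\mathbf 1_{i\ge j}-\mathbf 1_B)H^{i-j}G+(\lambda+1)^{-2}H^iO^{-m}\Phi_j^-.$$

The first term of $Y_{ij}$ vanishes on $B$ if $i\ge j$, and off $B$ if $i<j$. In both cases its modulus is at most $\rho^m|G|$. In the second term, $|H^iO^{-m}|\le1$. Since $|G|$ is comparable to $|\lambda+1|^{-2}$, (13) gives

$$\|(\lambda+1)Y_{ij}\|+\|Q_j/G\|\le Ce^{(\kappa+\varepsilon)m}.$$

By the Itô isometry, the variances are at most $C\sigma^2(m+1)e^{2(\kappa+\varepsilon)m}$. Using $\varepsilon/2$ in place of $\varepsilon$ absorbs the factor $m+1$. ∎

### C. The Exact Growth Rate

**Theorem 1.** *Consider the linearized mixed traffic system. For every $\varepsilon>0$ and every formation,*

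$$c\,\sigma^2\sum_{a:\,m_a\ge1}\frac{e^{2\kappa m_a}}{m_a}\ \le\ J^*\ \le\ C\sigma^2\sum_{a=1}^Ne^{2(\kappa+\varepsilon)m_a}.\tag{14}$$

*Proof.* The lower bound follows from Lemmas 1 and 2. For the upper bound, apply Lemma 3 in each run and use (10). ∎

**Corollary 1 (Optimal formation).** *Let $\bar m=(n-N)/N$. The minimum of $J^*/(n\sigma^2)$ over formations with $N$ AVs is $e^{(2\kappa+o(1))\bar m}$ as $\bar m\to\infty$, uniformly in $N$. Evenly spaced AVs attain this exponent. For a single AV, $J^*=\sigma^2e^{(2\kappa+o(1))n}$.*

*Proof.* Even spacing gives $m_a\le\bar m+1$, which proves the upper bound. For the lower bound, use $e^{2\kappa m}/m\ge c(e^{(2\kappa-\varepsilon)m}-1)$. The right side is convex and vanishes at $m=0$, so Jensen's inequality applies to the sum over all runs. ∎

**Remark 1 (The role of causality).** An AV that knew the future disturbances could use $Q_j=-\mathbf 1_BH^{-j}G$, at a cost of at most $C\sigma^2(m+1)^2\rho^{2m}$ with $\rho$ arbitrarily close to $1$. The exponent $\kappa$ is therefore due entirely to causality. The lower bound uses only the velocity errors, so cheaper control does not reduce $\kappa$.

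## IV. The Critical Penetration Rate

In real traffic the positions of the AVs are not designed. Consider an infinite sequence of vehicles, each of which is independently an AV with probability $p\in(0,1)$. The system of size $n$ consists of the first $n$ vehicles. The strategy may depend on the formation, and the expectation in $J$ is over the disturbances only.

We call the traffic *smoothable at rate $p$* if there is a constant $C$ such that, for every $\sigma\in(0,1]$,

$$\limsup_{n\to\infty}J^*/n\le C\sigma^2\quad\text{almost surely}.$$

Thus the fluctuations per vehicle stay proportional to the noise that causes them, however long the road is.

### A. Full Information

**Theorem 2.** *The linearized traffic is smoothable at rate $p$ if and only if*

$$p>p_c:=1-e^{-2\kappa}.$$

*If $p\le p_c$, then almost surely $J^*/n\to\infty$ and*

$$\lim_{n\to\infty}\frac{\log J^*}{\log n}=\nu:=\frac{2\kappa}{|\log(1-p)|}.\tag{15}$$

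*Proof.* Let $M_0$ be the number of HDVs before the first AV, and $M_a$ the number directly behind the $a$-th AV of the infinite sequence. The variables $M_1,M_2,\dots$ are independent, with $\mathbb P(M_a=m)=p(1-p)^m$. Almost surely $N/n\to p$. The run lengths are $M_1,\dots,M_{N-1}$ and one further length that is at most $M_0+M_N$. With $\Xi_a=e^{2(\kappa+\varepsilon)M_a}$, Theorem 1 gives

$$J^*\le C\sigma^2\Big(\sum_{a=1}^{N-1}\Xi_a+\Xi_0\Xi_N\Big).\tag{16}$$

*Case 1: $p>p_c$.* For small $\varepsilon$ we have $\mathbb E\,\Xi_1<\infty$. The strong law of large numbers, which also implies $\Xi_N/N\to0$, shows that the traffic is smoothable.

*Case 2: $p\le p_c$.* For each $m$, the number of runs of length $m$ divided by $n$ tends almost surely to $p^2(1-p)^m$. By (14),

$$\liminf_{n\to\infty}\frac{J^*}{n\sigma^2}\ge c\sum_{m\ge1}\frac{[(1-p)e^{2\kappa}]^m}{m}=\infty.\tag{17}$$

It remains to prove (15). The longest of $M_1,\dots,M_{N-1}$ is almost surely $(1+o(1))\log n/|\log(1-p)|$, by the classical law for longest runs [18]. Hence $J^*\ge n^{\nu-o(1)}$.

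Conversely, let $0<\theta<1/\nu\le1$, and take $\varepsilon$ so small that $\mathbb E\,\Xi_1^\theta<\infty$. By the strong law,

$$\sum_{a=1}^N\Xi_a\le\Big(\sum_{a=1}^N\Xi_a^\theta\Big)^{1/\theta}\le Cn^{1/\theta}$$

for all large $n$. Substitute this into (16) and let $\theta\uparrow1/\nu$. ∎

**Remark 2 (Stability and smoothness).** The threshold depends only on the human drivers, and not on the weights. The system is stabilizable on both sides of it. Below $p_c$, long runs of HDVs are rare, but their unavoidable cost outweighs their rarity.

### B. Limited Sensing Range

Fix an integer $r\ge0$. A strategy has *range $r$* if, in every run, $v_0$ is independent of $W_j$ for $r<j\le m$.

On the open road, this holds for any well-posed feedback in which each AV observes any vehicles ahead of it and at most $r$ behind it. Indeed, if $m>r$, the vehicles up to the $r$-th follower of that AV form a closed system. On the ring, the definition also excludes information that travels around the ring.

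**Theorem 3.** *For every $r\ge0$, the linearized traffic is smoothable by strategies of range $r$ if and only if*

$$p>p_0:=1-\gamma^{-2}.$$

*We have $p_0>p_c$, and cruising suffices for all $p>p_0$.*

*Proof.* In a run with $m>r$, Lemma 1 gives $X_{0,r+1}=0$. Thus $X_{m,r+1}=\sigma H^{m-r-1}K$. The peak of $|H|$ is at some $\omega_0\ne0$, because $H(0)=1$. Integrating over $|\omega-\omega_0|\le c/m$ gives

$$\|X_{m,r+1}\|^2\ge c\,\sigma^2\gamma^{2m}/m.\tag{18}$$

Cruising has range $0$, and by (12) it gives $\mathcal E\le C\sigma^2(m+1)^2\gamma^{2m}$. The proof of Theorem 2 now applies with $\log\gamma$ in place of $\kappa$. Finally, $p_0>p_c$ by (6). ∎

## V. Traffic Systems with Nonlinear Drivers

Smoothability takes $n\to\infty$ at a fixed noise level. Arbitrarily long runs then occur, and in them the linearization is not valid. The nonlinear case therefore needs its own proof.

### A. The Optimal Velocity Model

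We consider the model used in [4], without delay:

$$dv_i=[\alpha(g(s_i)-v_i)+\beta(v_{i-1}-v_i)]\,dt+\sigma\,dW_i,\qquad g(s)=V(s^*+s)-V(s^*).\tag{19}$$

Here $\alpha,\beta>0$ and $0<\sigma\le1$. The desired velocity $V$ is bounded, nondecreasing and Lipschitz, and it is $C^2$ near $s^*$ with $V'(s^*)>0$. The linearization has $\alpha_1=\alpha V'(s^*)$, $\alpha_2=\alpha+\beta$ and $\alpha_3=\beta$. It defines $\gamma>1$, $\kappa$, $p_c$ and $p_0$ as before.

With $e_i=\alpha g(s_i)-\alpha_1s_i$, we have

$$y_i=H^iy_0+\sum_{l=1}^iH^{i-l}G(\sigma w_l+e_l),\qquad|e_l|\le C|s_l|^{1+\eta},\tag{20}$$

uniformly in $\eta\in[0,1]$. In this section we write $|x|_k$ for $|x|_{k,T}$, and all estimates are uniform in $T$.

**Lemma 4 (Moments of one driver).** *Let $k\ge4$, and suppose that $y_{i-1},v_{i-1}$ have all moments bounded on bounded time intervals. With $C$ independent of $k$, an HDV satisfies*

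$$|y_i|_k+|v_i|_k\le C(|y_{i-1}|_k+\sigma k),\tag{21}$$

$$|v_i|_k\le\frac\beta{\alpha+\beta}|v_{i-1}|_k+Ck,\qquad|y_i|_k\le C^{1/k}|y_{i-1}|_k+C(|v_i|_k+k).\tag{22}$$

The proof is in Appendix B. The moment hypothesis holds throughout any run whose AV uses (11), because the AV's motion is then Gaussian and (19) is globally Lipschitz.

The next lemma recovers the sharp growth rates from (21). Fix $\varepsilon>0$, and put $\gamma_1=\gamma e^\varepsilon$ and $\gamma_2=\gamma e^{2\varepsilon}$.

**Lemma 5 (Propagation of small errors).** *In a run controlled by (11), take any vehicle, relabeled $0$, and at most $\ell$ HDVs directly behind it, where $\ell\ge1$. Let $d\ge\sigma$ satisfy*

$$\delta:=d\gamma_2^\ell\le e^{-\varepsilon\ell},\tag{23}$$

*and suppose $|y_0|_k\le C_kd$ for all $k\ge4$. Then the following hold for all these HDVs and all $k\ge4$, with constants $C_k'$ independent of $\ell,d,\sigma$.*

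1. *We have $|y_i|_k\le C_k'd\gamma_2^i$.*
2. *Let $y_i^{\rm lin}$ be given by (20) with $e_l=0$. If $|y_i^{\rm lin}|_k\le C_kd$ for all $i$ and $k$, then $|y_i|_k\le C_k'd$.*

*Proof.* For small $\mu>0$, the functions $H,G$ have no poles in $\operatorname{Re}\lambda\ge-\mu$, and $|H|\le\gamma_1$ on the line $\operatorname{Re}\lambda=-\mu$. By Plancherel's theorem on that line and Cauchy–Schwarz, the impulse responses of $H^{l+1}$ and $H^lG$ have $L^1$ and $L^2$ norms at most $C\gamma_1^l$. Convolution with an impulse response multiplies $|\cdot|_k$ by at most its $L^1$ norm.

*Part 1.* Fix $k$ and a large number $L$. For $\ell\ge L$, put

$$\eta=L/\ell,\qquad k_i=k(1+\eta)^{\ell-i}\le ke^L,\qquad x_i=|y_i|_{k_i}+\sigma ke^L.$$

By (20) and (21), for $l\le i$,

$$|e_l|_{k_i}\le|e_l|_{k_l}\le C|s_l|_{k_{l-1}}^{1+\eta}\le Cx_{l-1}^{1+\eta}.$$

The noise terms in (20) are Gaussian. Hence

$$x_i\le Dd\gamma_1^i+C_0\sum_{l=1}^i\gamma_1^{i-l}x_{l-1}^{1+\eta},\tag{24}$$

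where $D\ge1$ depends on $k$ and $L$, but $C_0$ depends on neither. Choose $L$ with $4C_0e^{-\varepsilon L}\le1-e^{-\varepsilon}$.

Suppose $\ell\ge L$ is so large that $(2D)^{L/\ell}\le2$. We show by induction that $x_i\le2Dd\gamma_2^i$. If this holds before index $i$, then (23) gives $x_{l-1}^\eta\le2e^{-\varepsilon L}$ for $l\le i$. The last term of (24) is then at most

$$\frac{4C_0e^{-\varepsilon L}}{1-e^{-\varepsilon}}\,Dd\gamma_2^i\le Dd\gamma_2^i,$$

which completes the induction. The finitely many remaining values of $\ell$ are covered by iterating (21).

*Part 2.* Let $Z_k=\max_i\gamma_2^{\ell-i}|y_i-y_i^{\rm lin}|_k$, and allow $C_k$ to change from line to line. Part 1 gives $Z_k\le C_k\delta$. Taking $\eta=1$ in (20),

$$|e_l|_k\le C|s_l|_{2k}^2\le C_k\big(d^2+\gamma_2^{l-\ell}Z_{2k}^2\big).$$

Summing against $\gamma_1^{i-l}$ yields

$$Z_k\le C_k(d\delta+Z_{2k}^2)\le C_k(d+\delta Z_{2k}).$$

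Fix an integer $h$ with $h\varepsilon\ge\log\gamma_2$. After $h$ iterations we get $Z_k\le C_k(d+\delta^{h+1})$. By (23), $\delta^{h+1}\le d\gamma_2^\ell e^{-h\varepsilon\ell}\le d$. ∎

### B. Critical Rates

**Theorem 4.** *Consider mixed traffic with the nonlinear drivers (19), and let $m_\sigma=2\log(1/\sigma)/(7\log\gamma)$.*

1. *The bounds (14) hold for every formation whose runs have length at most $m_\sigma$.*
2. *The traffic is not smoothable if $p\le p_c$. It is smoothable if $p>p_1:=1-e^{-\kappa}/\gamma$, where $p_c<p_1<p_0$.*
3. *For every $r\ge0$, the traffic is smoothable by strategies of range $r$ if and only if $p>p_0$.*

*Proof.* *Step 1: lower bounds.* Apply Lemma 1 to a run with $1\le m\le m_\sigma$. Let $X_{ij}^{\rm lin}$ solve (7) with the same $X_{0j}$ and with $E_{ij}=0$. Then $X_{ij}-X_{ij}^{\rm lin}=\sum_{l\le i}H^{i-l}KE_{lj}$, so

$$\Big(\sum_{i,j}\|X_{ij}^{\rm lin}\|^2\Big)^{1/2}\le S^{1/2}+Cm^{3/2}\gamma^mS^{3/4}.$$

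If the first term on the right is the larger one, Lemma 2 gives $S\ge c\sigma^2e^{2\kappa m}/m$. For range $r<m$, (18) gives $S\ge c\sigma^2\gamma^{2m}/m$.

Otherwise, since $\sigma^2\le\gamma^{-7m}$,

$$S\ge cm^{-6}\gamma^{-4m}\ge c\gamma^{-5m}\ge c\sigma^2\gamma^{2m},$$

and the same bounds hold. This proves the lower bound in part 1. As in (17), it also gives

$$\liminf_{n\to\infty}\frac{J^*}{n\sigma^2}\ge c\sum_{1\le m\le m_\sigma}\frac{[(1-p)e^{2\kappa}]^m}m\quad\text{almost surely}.\tag{25}$$

For $p\le p_c$, the right side diverges as $\sigma\to0$. For range $r$, we replace $e^\kappa$ by $\gamma$ and sum over $m>r$. This proves the negative statements in parts 2 and 3.

*Step 2: short runs.* We may assume $\varepsilon\le\frac14\log\gamma$. Runs of length zero have $\mathcal E\le C\sigma^2$ under cruising. For $1\le m\le m_\sigma$, use the input of Lemma 3, and put $\ell=m$ and $d=\sigma e^{(\kappa+\varepsilon)m}$. Condition (23) holds because $\sigma\le\gamma^{-7m/2}$. Part 2 of Lemma 5 and (21) give $\mathcal E\le C(m+1)d^2$. Since $\varepsilon$ is arbitrary, (10) completes part 1.

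*Step 3: a bound for arbitrarily long runs.* Under cruising, take $k=m+4$ in (22). The first inequality gives $|v_i|_k\le Ck$ for all $i$. Since $C^{m/k}\le C$, the second gives $|y_i|_k\le C(m+1)^2$. Hence

$$\mathcal E\le C(m+1)^5.\tag{26}$$

*Step 4: sufficiency in part 3.* Use cruising, and put $\ell=m$ and $d=\sigma$. If (23) holds, part 1 of Lemma 5 and (21) give $\mathcal E\le C(m+1)\delta^2$. If it fails, then $\delta^2e^{2\varepsilon\ell}>1$ and we use (26). In both cases,

$$\mathcal E\le C(m+1)^5\delta^2e^{2\varepsilon\ell}.\tag{27}$$

Thus $\mathcal E\le C\sigma^2(\gamma^2e^{7\varepsilon})^m$ for all $m$ and $\sigma$. For $p>p_0$ and small $\varepsilon$, Case 1 in the proof of Theorem 2 applies.

*Step 5: sufficiency in part 2.* Put $\ell=\lceil m/2\rceil$ and $d=\sigma e^{(\kappa+\varepsilon)\ell}$. If (23) fails, the AV cruises, and (27) follows from (26).

If (23) holds, the AV uses the input of Lemma 3 designed for its first $\ell$ followers. Part 2 of Lemma 5 gives $|y_i|_k\le C_kd$ for $i\le\ell$. Apply part 1 of that lemma to vehicle $\ell$ and its $m-\ell\le\ell$ followers. Together with (21), this again gives (27).

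With the present values of $d$ and $\ell$, (27) implies $\mathcal E\le C\sigma^2(\gamma e^{\kappa+5\varepsilon})^m$. For $p>p_1$ and small $\varepsilon$, Case 1 in the proof of Theorem 2 applies. The inequalities $p_c<p_1<p_0$ follow from (6). ∎

**Remark 3 (The transition under saturation).** By (26), the nonlinear cost per vehicle is finite for every $p>0$. The transition appears in its dependence on the noise. For $p>p_1$ it is at most $C\sigma^2$. For $p<p_c$ and small $\sigma$, (25) shows that it is at least $c\sigma^{2-b}$ for some $b=b(p)>0$, under every strategy.

## VI. Numerical Example

For $\tau=0$, direct calculation gives

$$1-|H(\imath\omega)|^{-2}=\frac{\omega^2(\Delta-\omega^2)}{\alpha_1^2+\alpha_3^2\omega^2}.$$

Maximizing over $\omega$ yields

$$p_0=\bigg(\frac{\Delta}{\alpha_1+\sqrt{\alpha_1^2+\alpha_3^2\Delta}}\bigg)^2.$$

The experiments of [4] use $\alpha=0.6$, $\beta=0.9$ and $V'(s^*)=\pi/2$. Then $\Delta\approx0.445$ and $\log\gamma\approx0.0239$. An approximate evaluation of (5) gives $\kappa\approx0.021$, attained near $\lambda_*=0.027\pm0.45\,\imath$. The resulting critical rates are as follows.

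| Information | Linearized drivers | Nonlinear drivers |
|---|---|---|
| Full | $p_c\approx4.1\%$ | between $p_c\approx4.1\%$ and $p_1\approx4.4\%$ |
| Any finite range | $p_0\approx4.67\%$ | $p_0\approx4.67\%$ |

For these drivers, complete information and optimal cooperation lower the threshold only from about one AV in 21 vehicles to one in 24. At $p=2\%$, the optimal linearized cost per vehicle grows roughly like $n^{1.1}$. The rate of 5% studied in [4] lies just above all the thresholds. These numbers depend on the chosen driver parameters.

## VII. Conclusion

One AV can stabilize linearized traffic of any size, but keeping disturbed traffic smooth requires a positive density of AVs. We have determined the exact exponential cost of a run of human drivers and the critical penetration rate for randomly placed AVs, over all causal controllers. We have also quantified the value of rear information and shown that the transition persists for nonlinear drivers.

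Several questions remain open. First, the nonlinear full-information threshold is only located in $[p_c,p_1]$. Second, our strategies do not enforce collision avoidance or acceleration limits. Such restrictions on the AVs leave the lower bounds valid, but may raise the thresholds. Finally, we have considered identical drivers at a prescribed string-unstable equilibrium. Heterogeneous drivers, and the option of changing the traffic speed to reach a string-stable equilibrium, deserve further study.

## Appendix A: Proof of Lemma 1

We project each signal onto the Gaussian linear functionals of the noise and average in time. For $\varphi\in L^2((0,\infty);\mathbb R^n)$, let

$$I_\varphi(t)=\sum_j\int_0^t\varphi_j(t-t')\,dW_j(t').$$

This is Gaussian with variance at most $\|\varphi\|^2$. For an adapted process $x$, define

$$\Lambda_T^x(\varphi)=\frac1T\int_0^T\mathbb E[x(t)I_\varphi(t)]\,dt.$$

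By Hölder's inequality,

$$|\Lambda_T^x(\varphi)|\le\min\big(|x|_{2,T},\,3^{1/4}|x|_{4/3,T}\big)\|\varphi\|.\tag{28}$$

Since $J<\infty$, the norms $|x|_{2,T}$ are bounded for $T\ge1$ when $x$ is any of $s_i,v_i,e_i$. Choose one sequence $T\to\infty$ along which all these norms converge and all the functionals $\Lambda_T^x$ converge weakly. Call the limit $\psi^x\in L^2$ the *kernel* of $x$. For each run, let $S$ be the limit of $\sum_{i=0}^m(|s_i|_{2,T}^2+|v_i|_{2,T}^2)$. Then $J\ge c\sum_aS_a$.

Let $x_\theta(t)=x(t-\theta)$, where $\theta\ge0$. Future noise increments are independent of the past, so

$$\mathbb E[x(t-\theta)I_\varphi(t)]=\mathbb E[x(t-\theta)I_{\varphi(\cdot+\theta)}(t-\theta)].$$

For $T\ge\theta$, it follows that

$$|\Lambda_T^{x_\theta}(\varphi)-\Lambda_T^x(\varphi(\cdot+\theta))|\le(\theta/T)^{1/2}|x|_{2,T}\|\varphi\|\to0.$$

Thus delaying a process delays its kernel. By Fubini's theorem and dominated convergence, the kernel of $f*x$ is $f*\psi^x$ for every $f\in L^1(0,\infty)$. By the Itô isometry, the kernel of $I_\varphi$ is $\varphi$.

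Let $X_{ij}$ and $E_{ij}$ be the Laplace transforms of the $j$-th components of the kernels of $v_i$ and $e_i$. The preceding rules turn the HDV equation into (7). The norm bounds follow from (28) and $|e_i|_{4/3,T}\le C|s_i|_{2,T}^{3/2}$, which holds because $|e_i|\le C|s_i|^{3/2}$. The last two assertions follow directly from the definition of $\Lambda_T^x$. ∎

## Appendix B: Proof of Lemma 4

Write $y,v,s$ for the errors of the HDV and $y_-,v_-$ for those of its predecessor. The assumptions on $V$ give

$$c\min(|s|,1)\le g(s)\operatorname{sgn}s\le C\min(|s|,1).$$

Set $\xi=v-\beta y_-$ and $q=\alpha_2y+\xi$. Then

$$\dot y=\xi+\beta y_-,\qquad d\xi=(\alpha g(s)-\alpha_2\xi-\alpha_2\beta y_-)\,dt+\sigma dW,\qquad dq=\alpha g(s)\,dt+\sigma dW.$$

All moments are finite on bounded intervals, so the stochastic integrals below have mean zero.

*Step 1: velocity.* Define

$$P=\tfrac12q^2+\tfrac12\xi^2-2\alpha\int_0^yg(-x)\,dx,\qquad\bar P=\frac P{1+P}.$$

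The function $P$ is comparable to $y^2+\xi^2$. Its quadratic variation has rate at most $4\sigma^2P$, and its drift is

$$\alpha\alpha_2yg(s)-\alpha_2\xi^2+2\alpha\xi[g(s)-g(-y)]-\alpha_2\beta\xi y_--2\alpha\beta g(-y)y_-+\sigma^2.$$

Treating the cases $|y|\ge2|y_-|$ and $|y|<2|y_-|$ separately gives $yg(s)\le-c\min(y^2,1)+Cy_-^2$. Also $|g(s)-g(-y)|\le C|y_-|$. By Young's inequality, the drift is at most $-c\bar P+Cy_-^2+\sigma^2$.

Apply Itô's formula to $\Psi(P)$, where $\Psi(0)=0$ and $\Psi'(P)=\bar P^{k/2-1}$. Since $\Psi\ge0$ and $P\Psi''(P)\le k\bar P^{k/2-1}$,

$$\mathbb E\int_0^T\bar P^{k/2}dt\le C\,\mathbb E\int_0^T\bar P^{k/2-1}(y_-^2+k\sigma^2)\,dt.$$

Hölder's inequality gives $|\bar P^{1/2}|_k\le C(|y_-|_k+\sigma k)$. The same bound holds for $g(s)$, because $|g(s)|\le C(\bar P^{1/2}+|y_-|)$. Variation of constants in the equation for $\xi$ now gives

$$|v|_k\le C(|y_-|_k+\sigma k).\tag{29}$$

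Variation of constants in (19), with $g$ bounded, gives the first inequality of (22).

*Step 2: position.* We have $\alpha_2s=\alpha y_-+v-q$. Put

$$R=|\alpha y_-+v|,\qquad\bar R=R+\min(R,1),\qquad\chi(q)=\frac{|q|^k}k+\frac{|q|^{k+1}}{k+1}.$$

If $|q|\ge\bar R$ and $q\neq0$, then $s$ and $q$ have opposite signs and $\alpha_2|s|\ge\min(|q|/2,1)$. If $|q|<\bar R$, then $\alpha_2|s|\le2\bar R$. Since $x\le(1+x)\min(x,1)\le2x$ for $x\ge0$, in all cases

$$\alpha\chi'(q)g(s)\le-c|q|^k+C\bar R^k.$$

For $M\ge1$, treating the cases $|q|\ge M\sigma k$ and $|q|<M\sigma k$ separately gives

$$\tfrac12\sigma^2\chi''(q)\le\tfrac2M\big(|q|^k+(M\sigma k)^k\big).$$

Take $M\ge4/c$. Itô's formula for $\chi(q)$ then yields

$$|q|_k\le C^{1/k}\big(|\bar R|_k+M\sigma k\big).$$

Finally, $\alpha_2y=q-v+\beta y_-$. Using $\bar R\le2R$ and (29) proves (21). Using $\bar R\le R+1$ and $\alpha_2=\alpha+\beta$ proves the second inequality of (22). ∎
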